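\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\plc}{\mathbb{CP}^2}
\newcommand{\qdr}{\mathbb{CP}^1\times\mathbb{CP}^1}
\newcommand{\plr}{\mathbb{RP}^2}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title[Knotted and unknotted Lagrangian surfaces]{Knotted and unknotted Lagrangian surfaces in $\rr^4$, $\plc$ and $\qdr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a monotone Lagrangian surface in $\plc$ is determined up to topological isotopy by its Euler characteristic. The same holds in $\qdr$, within each mod~$2$ homology class, when the Euler characteristic is negative. Monotonicity cannot be dropped, because closed Lagrangian surfaces can be knotted already in $\rr^4$. We determine exactly which knot groups occur there, and we show that every smooth knot type with the right normal Euler number becomes Lagrangian after stabilisation.
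\end{abstract}

\maketitle

\section{Introduction}

Take two product tori far from each other in $\rr^4$, push a thin finger out of the first one until it pierces the second, and remove the two intersection points by Lagrangian surgery. The outcome is a Lagrangian $K\#\Sigma_2$, where $K$ is the Klein bottle and $\Sigma_g$ the orientable surface of genus $g$. It is the first of the surfaces $K\#\Sigma_{2k}$, $k\geq1$, which are exactly the closed non-orientable surfaces with a Lagrangian embedding in $\rr^4$ (see \cite{Giv,Shev,Nem}).

Abreu and Gadbled \cite{AG} built a Lagrangian $K\#\Sigma_2$ in $\plc$ in another way, from two copies of $\plr$. Their surface $L$ is \emph{monotone}: on $H_2(\plc,L)$, the symplectic area is a positive multiple of the Maslov class $\mu$. They also found a monotone $K\#\Sigma_4$ in $\qdr$. One would like to know whether different constructions lead to isotopic surfaces.

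This is the Lagrangian knot problem of Arnold \cite{Arn}, surveyed in \cite{EP2,PS}. Luttinger \cite{Lut} excluded many knot types of Lagrangian tori in $\rr^4$, and Eliashberg and Polterovich \cite{EP1} proved that Lagrangian planes which are flat at infinity are unknotted. Dimitroglou Rizell, Goodman and Ivrii \cite{DGI} showed that in each of $\rr^4$, $\plc$ and the monotone $\qdr$ all Lagrangian tori are isotopic. The Lagrangian $\plr$ in $\plc$ is unique as well (see \cite{LW}). Smoothly knotted Lagrangians are known in more complicated four-manifolds \cite{Vid} and among concordances \cite{DR}. We know of no earlier result on the knot types of the remaining closed Lagrangians of $\rr^4$ and $\plc$, those of negative Euler characteristic. They are the subject of this article.

Surfaces will be smooth, closed, connected and embedded unless otherwise stated. The \emph{group} of a surface is the fundamental group of its complement, and a \emph{topological isotopy} is an ambient isotopy through homeomorphisms. Our main result is:

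\begin{thmintro}\label{A}
Let $X$ be $\plc$ or the monotone $\qdr$, and let $L\subset X$ be a monotone Lagrangian surface with $\chi(L)<0$. The group of $L$ is $\zz/2$ if $[L]=0$ in $H_2(X;\zz/2)$, and is trivial otherwise. Two such surfaces with the same Euler characteristic and the same class in $H_2(X;\zz/2)$ are topologically isotopic.
\end{thmintro}

There is no Lagrangian sphere in $\plc$, for homological reasons, and no Lagrangian Klein bottle \cite{Shev}. With the results on tori and projective planes just quoted, it follows that \emph{two monotone Lagrangian surfaces in $\plc$ are topologically isotopic if and only if they are homeomorphic}. For instance, the surface of Abreu and Gadbled is the only monotone $K\#\Sigma_2$ up to topological isotopy.

Without monotonicity this fails, already for the surface of the first paragraph: its knot type depends on the route taken by the finger.

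\begin{thmintro}\label{B}
A group is the group of a non-orientable Lagrangian surface in $\rr^4$ if and only if it has abelianisation $\zz/2$ and a finite presentation
\begin{equation}\label{pres}
\langle\, x_1,\dots,x_r \mid x_1^2=\dots=x_r^2=1,\quad x_{i_l}=w_l\,x_{j_l}\,w_l^{-1}\ \ (1\leq l\leq s)\,\rangle,
\end{equation}
where the $w_l$ are words in the generators. For every $k\geq1$ and every odd $n\geq1$, the dihedral group of order $2n$ is the group of a Lagrangian $K\#\Sigma_{2k}$ in $\rr^4$.
\end{thmintro}

So every non-orientable surface that has a Lagrangian embedding in $\rr^4$ has infinitely many, no two of them topologically isotopic. They keep their groups when placed in a Darboux ball of $\plc$ or $\qdr$. For $n\geq3$ they are then not isotopic to any monotone Lagrangian.

Knot types, and not only groups, can be prescribed up to a local operation. A \emph{stabilisation} is the connected sum with a fixed non-orientable surface of $S^4$, described in Section~\ref{sec:stable}. It kills the square of the meridian and imposes no other relation. It preserves $e+\chi$, where $e$ is the normal Euler number, and $e+\chi$ vanishes for Lagrangians.

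\begin{thmintro}\label{C}
In any symplectic four-manifold, a surface $F$ with $e(F)+\chi(F)=0$ is smoothly isotopic to a Lagrangian surface after sufficiently many stabilisations.
\end{thmintro}

Finally, Theorem~\ref{A} has no analogue in $\rr^4$.

\begin{thmintro}\label{D}
There is a non-orientable surface with infinitely many monotone Lagrangian embeddings in $\rr^4$ whose groups are pairwise non-isomorphic.
\end{thmintro}

Note that the isotopies in Theorem~\ref{A} come from Freedman's theory. We do not decide whether they can be made smooth.

The article is organised as follows. Section~\ref{sec:models} describes the local models, and Section~\ref{sec:knots} uses them to construct the knots of Theorems~\ref{B}, \ref{C} and~\ref{D}. In Section~\ref{sec:split} we degenerate a pencil of holomorphic spheres along a Lagrangian, and finish the proof of Theorem~\ref{B}. Section~\ref{sec:group} is the core of the article: monotonicity leaves so few ways for a sphere to break that the meridian can be carried consistently along the whole pencil. Section~\ref{sec:isotopy} produces the isotopies.

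\section{The local models}\label{sec:models}

\subsection{The surgery at a double point}

Near a transverse double point of a Lagrangian immersion there is a Darboux chart to $(\cc^2,\operatorname{Re}(dz\wedge dw))$ in which the two sheets are the coordinate axes. For small $\varepsilon>0$, the annulus $\{zw=\varepsilon\}$ is Lagrangian, and over each punctured axis it is the graph of an exact one-form. Cutting off the primitives connects it to the two sheets. This is the surgery of Polterovich \cite{Pol}.

The form $\operatorname{Re}(dz\wedge dw)$ induces the complex orientation. Smoothly, the surgery therefore replaces $\{zw=0\}$ by $\{zw=\varepsilon\}$ in an orientation preserving chart. This operation, which we call the \emph{resolution}, makes sense for any transverse double point in an oriented four-manifold. It is well defined up to isotopy, since two charts differ up to isotopy by exchanging the coordinates or conjugating both of them. It lowers $\chi$ by $2$ and raises $e$ by $2$. It respects local orientations of the sheets exactly when these make the double point positive.

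In a ball, the complement of $\{zw=0\}$ has fundamental group $\zz^2$ and that of $\{zw=\varepsilon\}$ has fundamental group $\zz$. By van Kampen's theorem, the resolution adds to the group one relation, which identifies the meridians of the two complex axes.

\subsection{The Lagrangian finger move}\label{sec:finger}

\subsubsection*{The finger between two Lagrangian planes}

In $(\rr^4,\sum dx_j\wedge dy_j)$, consider the disjoint Lagrangian planes
$$l_0=\{y_1=y_2=0\},\qquad l_1=\{y_1=1,\ x_2=0\},$$
and a neighbourhood $U$ of the segment $I$ of the $y_1$-axis between them. Let $\psi:\rr\to[0,1]$ have small support and be equal to $1$ near $0$. Let $\varphi:\rr\to\rr$ be supported near $0$, with $\varphi'$ taking values in a small neighbourhood of $[0,1]$ and taking the value $1$ exactly twice, transversally. The function $\varphi$ can be chosen as $C^0$-small as we wish. The Lagrangian graph
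$$y_1=\varphi'(x_1)\psi(x_2),\qquad y_2=\varphi(x_1)\psi'(x_2)$$
then differs from $l_0$ only inside $U$. It meets $l_1$ transversally in two points of opposite signs, the corners of the bigon
$$b=\{1\leq y_1\leq\varphi'(x_1),\ x_2=y_2=0\}.$$
Shrinking the coordinate $y_2$ of the graph to zero does not affect its intersection with $l_1$, and shows that smoothly this is the usual finger move along $I$ (see \cite[Chapter~1]{FQ}).

\subsubsection*{In a general symplectic manifold}

Let $\alpha$ be an arc which meets an immersed Lagrangian only at its two ends, away from the double points. Choose Darboux charts at the ends which take the Lagrangian to $l_0$ and $l_1$, and isotope $\alpha$ so that it agrees with $I$ in these charts. By the isotropic neighbourhood theorem, the germs of the two charts extend to a chart around $\alpha$ which takes it to $I$. Hence \emph{every finger move on an immersed Lagrangian is realised, up to smooth isotopy, by an immersed Lagrangian}.

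\subsubsection*{The effect on the group}

Let $F$ be an embedded surface, possibly disconnected, and $\alpha$ an arc with ends on $F$. Denote by $F_\alpha$ the surface obtained by making the finger move along $\alpha$ and resolving both double points. Up to smooth isotopy it depends only on the homotopy class of the arc, as the finger move does.

\begin{lem}\label{join}
We have $\chi(F_\alpha)=\chi(F)-4$ and $e(F_\alpha)=e(F)+4$, and the component of $F_\alpha$ containing the two handles is non-orientable. The group of $F_\alpha$ is the quotient of the group of $F$ by the relations $m_0=m_1=m_1^{-1}$, where $m_0,m_1$ are the meridians at the ends of $\alpha$, based along $\alpha$. If $F$ is Lagrangian, $F_\alpha$ can be taken Lagrangian.
\end{lem}

\begin{proof}
The finger move adds the relation $[m_0,m_1]=1$, and at both new double points the local meridians are $m_0$ and $m_1$. Orient the two sheets near $\alpha$. The resolution of the positive double point respects these orientations and adds $m_0=m_1$. The resolution of the negative one does not respect them and adds $m_0=m_1^{-1}$. The other assertions were seen above.
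\end{proof}

\subsection{The M\"obius band}\label{sec:mobius}

Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. For $a\geq0$ set
$$M_a=\left\{\left.\left(\sqrt{a/\pi+t^2}\;e^{2i\theta},\ \sqrt2\,t\,e^{-i\theta}\right)\ \right|\ t,\theta\in\rr\right\}\subset\cc^2 .$$
The form $\lambda$ restricts to $\frac a\pi d\theta$. For $a>0$ this is a Lagrangian M\"obius band, and $M_0$ is the cone over a Legendrian unknot with Thurston--Bennequin invariant $-2$. This family, due to Castro and Lerma, was used by Nemirovski and Siegel \cite[\S4.3]{NS} to smooth conical points. The loop $\theta\in[0,2\pi]$ is an orbit of $\operatorname{diag}(e^{2i\theta},e^{-i\theta})$, so its Maslov index is $2$. Thus $[\lambda]=a\mu$ on $M_a$.

\section{Construction of knotted Lagrangian surfaces using the finger move}\label{sec:knots}

\subsection{A knotted $K\#\Sigma_{2k}$ in $\rr^4$}

Consider a presentation \eqref{pres} with abelianisation $\zz/2$. This last condition says that the graph with vertices $1,\dots,r$ and edges $i_lj_l$ is connected. Adding the relation $x_1=x_1$ if necessary, we assume $s\geq1$.

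Take product tori $T_1,\dots,T_r$ in disjoint balls of $\rr^4$. The group of their union is free on meridians $x_1,\dots,x_r$. Choose disjoint arcs $\alpha_l$ from $T_{i_l}$ to $T_{j_l}$ representing the words $w_l$, and apply Lemma~\ref{join} along each of them.

\begin{thm}\label{groups}
This construction produces a Lagrangian $K\#\Sigma_{2s}$ in $\rr^4$ with group \eqref{pres}.
\end{thm}

\begin{proof}
The surface is connected because the graph is. It is non-orientable, with $\chi=-4s$. The arc $\alpha_l$ imposes $x_{i_l}=w_lx_{j_l}w_l^{-1}$ and $x_{j_l}^2=1$. All the generators become conjugate, so all their squares are killed.
\end{proof}

For two involutions, the relation $x_1=(x_2x_1)^t\,x_2\,(x_2x_1)^{-t}$ is equivalent to $(x_2x_1)^{2t+1}=1$. Adding $k-1$ trivial relations, we obtain a Lagrangian $K\#\Sigma_{2k}$ whose group is dihedral of order $2(2t+1)$. This proves the existence statements of Theorem~\ref{B}.

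\subsection{Arbitrary knot types}\label{sec:stable}

The \emph{stabilisation} of a surface $F$ is $F_\alpha$, where $\alpha$ is a trivial arc, that is, a short arc of $F$ whose interior has been pushed off $F$. This is the connected sum of $F$ with the stabilisation of the unknotted sphere. Its effect on the group and on $e+\chi$ is given by Lemma~\ref{join}.

\begin{proof}[Proof of Theorem~\ref{C}]
After one stabilisation we may assume that $F$ is non-orientable. Let $W$ be an open tubular neighbourhood of $F$. Complex vector bundles of rank two over $F$ are classified by $w_2$, and
$$w_2(TW|_F)\equiv e(F),\qquad w_2(TF\otimes\cc)\equiv\chi(F)\pmod 2 .$$
So these two bundles are isomorphic. Moreover $H^2(F;\rr)=0$. By the Gromov--Lees $h$-principle (see \cite{EM}), the inclusion is homotopic in $W$ to a Lagrangian immersion $f$, which we take with transverse double points only. Its normal Euler number is $-\chi(F)=e(F)$.

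In an oriented four-manifold, homotopic immersions of a connected surface with the same normal Euler number are regularly homotopic (Smale--Hirsch; see \cite[\S2]{KPRT}). A regular homotopy can be arranged to consist of finger moves followed by inverses of finger moves (see \cite[\S1.6]{FQ} and \cite[\S4]{Qui}). Hence some immersed surface $F'\subset W$ is obtained, up to isotopy, by finger moves both from $f(F)$ and from $F$.

The first description and Section~\ref{sec:finger} show that $F'$ is isotopic to an immersed Lagrangian. The resolution of all its double points is therefore isotopic to an embedded Lagrangian. In the second description we may assume, by general position, that the moves are made along $j$ disjoint arcs with ends on $F$. Since $W\setminus F$ is the product of the normal circle bundle with an interval, these arcs are homotopic, hence isotopic, to trivial arcs. So the resolution of $F'$ is the $j$-fold stabilisation of $F$. Further stabilisations are Lagrangian by Lemma~\ref{join}.
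\end{proof}

\subsection{Monotone knots in $\rr^4$}

\subsubsection{The construction}

Lin \cite{Lin} proved that a sufficiently stabilised Legendrian unknot in $S^3$ bounds a compact exact Lagrangian in the complement of the open unit ball. By \cite[\S\S4.1--4.3]{NS}, any Legendrian unknot bounds in the ball an embedded Lagrangian disc which is smooth except at finitely many points modelled on $M_0$. Both pieces are conical near $S^3$. Let $L_0$ be their union. The form $\lambda$ is exact on the smooth part of $L_0$, whose first homology is generated by loops in Lin's surface and by the links of the singular points.

On this smooth part, choose a closed one-form $\eta$ which represents $\mu$, equals $d\theta/\pi$ near the singular points, and vanishes on a small disc $D$. For small $a>0$, replace $L_0$ by $M_a$ near the singular points, and elsewhere by the graph of $a\eta$ in a Weinstein neighbourhood. Over an annulus around a singular point, both are graphs of closed forms of size $O(a)$ and period $2a$, so they can be interpolated. We obtain a smooth Lagrangian surface $L_a$ with $[\lambda]=a\mu$. It contains $D$ and tends to $L_0$ as $a\to0$.

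Let $L_a'\supset D'$ be a distant translate of $L_a\supset D$, and let $x_1,x_2$ be meridians of $D,D'$. Given $t\geq1$, choose an arc $\alpha$ from $D$ to $D'$ in the complement of $L_0\cup L_0'$ which represents $(x_2x_1)^t$, and a contractible chart $U$ around $\alpha$ as in Section~\ref{sec:finger}. There is $a_0>0$ such that, for $a<a_0$, neither $(L_a\cup L_a')\cap U$ nor the word represented by $\alpha$ depends on $a$.

Make the finger move and the two surgeries in $U$. Let $\gamma$ be a loop which follows the boundary of the bigon $b$ counterclockwise and passes through the two handles. If the bigon is small and the handles are much smaller, then $0<\int_\gamma\lambda<a_0$. We now fix $a=\int_\gamma\lambda$ and put $L^t=(L_a\cup L_a')_\alpha$. Its diffeomorphism type does not depend on $t$.

\subsubsection{Monotonicity and the groups}

\begin{proof}[Proof of Theorem~\ref{D}]
The space $H_1(L^t;\rr)$ is generated by loops of $L_a\cup L_a'$ outside $U$, the core of a handle, and $\gamma$. The identity $[\lambda]=a\mu$ holds on the first loops. Both sides vanish on the core, which is homologous to a circle bounding a disc in $l_1$. On $\gamma$ the identity follows from Lemma~\ref{maslov} below. So $L^t$ is monotone.

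By Lemma~\ref{join}, the group $G$ of $L^t$ is generated by finitely many conjugate involutions $y_i$ and maps onto the dihedral group of order $2(2t+1)$. Its commutator subgroup has index two and is generated by the $y_1y_i$, each of which is inverted by $y_1$. Let $H$ be the abelianisation of this subgroup. Then $G^{\rm ab}=\zz/2\oplus H/2H$, so $H/2H=0$ and $H$ is finite. As $H$ maps onto $\zz/(2t+1)$, its order tends to infinity with $t$.
\end{proof}

\begin{lem}\label{maslov}
The loop $\gamma$ has Maslov index $1$.
\end{lem}

\begin{proof}
Near $b$ the two sheets are $\{y_1=\varphi'(x_1)\}\times\rr$ and $\{y_1=1\}\times i\rr$. Without changing the index, we deform the curved side of $b$ to a half-circle. At each corner the tangent planes are then of the form $l$ and $il$, and the handle can be taken to be $\{e^{-s}x\pm ie^sx\}$, with $x$ in a small circle of $l$. This handle has constant Lagrangian phase. So the only contribution to the index comes from the half-circle, along which the tangent line in the first factor turns by $\pi$.
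\end{proof}

\section{Splitting holomorphic spheres along a Lagrangian surface}\label{sec:split}

From now on $X$ is $\plc$ or the monotone $\qdr$, and $L\subset X$ is a Lagrangian surface with $\chi(L)<0$. We do not assume yet that $L$ is monotone. We use spheres in the class $C$ of a line, respectively of the diagonal, and write
$$d=2c_1(C),\qquad\text{so that } d=6,\text{ respectively } d=8.$$

\subsection{Stretching the neck}

As in the theorem of Viterbo and Eliashberg \cite[\S1.7]{EGH}, give $L$ a metric of constant negative curvature. Scale it so that the open codisc bundle $N$ of radius $2$ is a Weinstein neighbourhood of $L$, and let $N_0$ be the open codisc bundle of radius $1/2$. The closed Reeb orbits of the unit cotangent bundle are the lifts $(\gamma,\dot\gamma)$ of closed geodesics. None is contractible in $N$, and each non-trivial free homotopy class of $L$ contains exactly one closed geodesic.

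Let $J_n$ be compatible almost complex structures which stretch the neck along the unit cotangent bundle, and do not depend on $n$ outside a thin collar of it. By \cite{BEHWZ}, a sequence of $J_n$-spheres of class $C$ has a subsequence converging to a building of genus zero. The building has a top level in $X\setminus L$, a bottom level in $T^*L$, and possibly levels in the symplectisation between them.

A non-constant top component defines a class of positive area in $H_2(X,L)$. Since all closed geodesics have Morse index zero, a sphere $u$ with $s$ punctures has index
\begin{equation}\label{index}
s-2\quad\text{in }T^*L,\qquad\qquad s-2+\mu(u)\quad\text{in }X\setminus L
\end{equation}
(see \cite{EGH,CM}). Orientability plays no role here: the stable and unstable lines of the geodesic flow are never vertical, so the Conley--Zehnder indices vanish relative to the vertical Lagrangian distribution. Every non-constant component covers a simple curve of genus zero. We choose the structures generically, so that the simple curves of $X\setminus L$, and those of $T^*L$ which meet $N_0$, are regular.

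The simple spheres in $T^*L$ with $s$ punctures and one marked point mapped to $N_0$ form a manifold of dimension $s$. Fix a point $p\in N_0$ which is a regular value of all the evaluation maps. A simple sphere through $p$ then has $s\geq4$. If $s\leq5$, it is immersed at the marked point, since otherwise the evaluation map would have rank at most $s-2$ there. The tangent lines at $p$ of these spheres with $s\leq5$ are parametrised by manifolds of dimension at most one, so they form a null set in $\mathbb P(T_pX)$.

If $X=\qdr$, let $A_n$ and $B_n$ be the $J_n$-spheres through $p$ of the two rulings \cite{Gro}. Fix a complex line $\tau\subset T_pX$ which is outside this null set and is tangent to none of the $A_n$, $B_n$.

\subsection{The pencil}

Fix $n$. If $X=\plc$, put $X^\circ=X\setminus\{p\}$, and for $x\in X^\circ$ let $S_x$ be the $J_n$-line through $p$ and $x$. If $X=\qdr$, put $X^\circ=X\setminus(A_n\cup B_n)$, and let $S_x$ be the $J_n$-sphere of class $C$ through $p$ and $x$ which is tangent to $\tau$.

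\begin{lem}\label{pencil}
The sphere $S_x$ exists, is unique and embedded, and depends continuously on $x\in X^\circ$ in the $C^\infty$-topology. Moreover $S_x\setminus\{p\}\subset X^\circ$.
\end{lem}

\begin{proof}
For $\plc$ this is in \cite{Gro}. In $\qdr$, also by \cite{Gro}, any three points lie on a curve of class $C$, and such a curve is either an embedded sphere or the union of one sphere of each ruling. Take curves through $p$, $x$ and a third point tending to $p$ in the direction $\tau$. A reducible limit would be smooth at $p$, because $x\in X^\circ$. The convergence would then be smooth near $p$, and $A_n$ or $B_n$ would be tangent to $\tau$. So the limit is an embedded sphere, tangent to $\tau$. Uniqueness and the last assertion follow from positivity of intersections. Continuity follows from uniqueness and the same compactness argument.
\end{proof}

\subsection{The splittings}

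A \emph{splitting} of $S_x$ is a decomposition by finitely many disjoint smooth circles into compact connected pieces, each called \emph{inner} or \emph{outer}, such that:
\begin{itemize}
\item[(S1)] each circle lies between an inner and an outer piece, the inner pieces lie in $N$, and the outer pieces avoid $\overline{N_0}$;
\item[(S2)] each circle, oriented as the boundary of its inner piece, is freely homotopic in $N\setminus L$ to a closed Reeb orbit;
\item[(S3)] the inner piece $V_0$ containing $p$ has at least $d-2$ boundary circles.
\end{itemize}
An outer piece $Z$ has a class $[Z]\in H_2(X,N)\cong H_2(X,L)$. The Maslov indices $\mu(Z)$ of the outer pieces add up to $d$.

\begin{thm}\label{splitting}
For $n$ large, every sphere of the pencil has a splitting whose outer pieces satisfy $\omega([Z])>0$ and $\mu(Z)\geq\chi(Z)$.
\end{thm}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$. Mark the point $p$ on each of them and pass to a limit building. For $n$ large, cut the spheres along the circles which correspond to small circles around the punctures of the top level. The outer pieces come from the connected components of the top level, seen as a nodal curve, and the inner pieces from the rest of the building. Conditions (S1) and (S2) hold, and $\omega([Z])>0$.

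Let a top component $u$ cover a simple curve $v$ with degree $k$, and write $\chi(u),\chi(v)$ for the Euler characteristics of the punctured domains. By \eqref{index} and the Riemann--Hurwitz formula,
$$\mu(u)=k\mu(v)\geq k\chi(v)\geq\chi(u).$$
Now $\chi(Z)$ is the sum of the Euler characteristics of the domains with their nodes removed, and constant components contribute negatively by stability. Hence $\mu(Z)\geq\chi(Z)$.

It remains to check (S3). Each puncture of a bottom component belonging to $V_0$ gives a circle in $V_0$ which is not contractible in $N$. Beyond this circle there is therefore at least one boundary circle of $V_0$. A non-constant component through $p$ which covers a simple curve $k$ times has at least $2+2k$ punctures, again by Riemann--Hurwitz.

If the marked point lies on a constant component, stability shows that the maximal tree of constant components containing it is attached to at least two non-constant components through $p$. Then $V_0$ has at least $8$ boundary circles. If the marked point lies on a non-constant component $u$, then $V_0$ has at least $4$, which settles the case of $\plc$. In $\qdr$, suppose that $u$ has at most $5$ punctures. Then it is simple and immersed at the marked point, where the convergence is smooth. So it is tangent to $\tau$, against the choice of $\tau$.
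\end{proof}

We fix such an $n$ for the rest of the article. The pieces of a splitting are the vertices of a tree whose edges are the circles. Let $v_0,v_1,\dots$ be the numbers of boundary circles of the inner pieces $V_0,V_1,\dots$ By (S2) no inner piece is a disc, so
\begin{equation}\label{count}
v_0\geq d-2,\qquad v_i\geq2,\qquad \#\{\text{outer pieces}\}=1+\sum_{i\geq0}(v_i-1).
\end{equation}

\subsection{The order of the meridian}

\begin{thm}\label{order}
The surface $L$ is non-orientable, and its meridian $m$ satisfies $m^2=1$ in $\pi_1(X\setminus L)$.
\end{thm}

\begin{proof}
Take a splitting given by Theorem~\ref{splitting}. The tree has at least $v_0$ leaves, and they are outer discs with $\mu\geq1$. If all of them had $\mu\geq2$, summing over the outer pieces would give
$$d\ \geq\ v_0+\sum\chi(Z)\ =\ v_0+2+\sum_{i\geq0}(v_i-2)\ \geq\ 2v_0\ \geq\ 2d-4,$$
which is false. So some outer disc has Maslov index $1$. Its boundary $c$ projects to an orientation reversing loop of $L$, because $\mu$ reduces to $w_1$ modulo $2$. Hence $cmc^{-1}=m^{-1}$ in $\pi_1(N\setminus L)$, while $c$ is trivial in $X\setminus L$.
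\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
A non-orientable Lagrangian surface in $\rr^4$ has $\chi<0$, as recalled in the introduction. Rescaling it into a Darboux ball of $\plc$ does not change its group, so its meridians have square $1$. The group of any surface in $\rr^4$ has a finite Wirtinger presentation, with meridians as generators and relations $x_i=wx_j^{\pm1}w^{-1}$ (see \cite{Kam}). Adding the relations $x_i^2=1$, we obtain \eqref{pres}. The abelianisation is $\zz/2$ by Alexander duality.
\end{proof}

\section{The group of a monotone Lagrangian surface}\label{sec:group}

We now assume that $L$ is monotone. Call a splitting \emph{positive} if all its outer pieces have $\mu\geq1$. By Theorem~\ref{splitting}, every $S_x$ has a positive splitting. All the conditions involved are open, so a positive splitting of $S_x$ can be transported to the nearby spheres of the pencil.

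\begin{lem}\label{three}
A positive splitting has at most three inner pieces. If it has three, then the two other than $V_0$ are annuli, and every outer piece has $\mu=1$.
\end{lem}

\begin{proof}
There are at most $d$ outer pieces. By \eqref{count}, $\sum_{i\geq1}(v_i-1)\leq2$, and in case of equality there are exactly $d$ outer pieces.
\end{proof}

The group $G=\pi_1(X\setminus L)$ is normally generated by $m$, since $X$ is simply connected. We will show that $m$ is central, and for this we may assume $m\neq1$. Families of holomorphic spheres were already used to control a fundamental group in the theorem of Eliashberg, Floer and McDuff \cite{McD}. The difficulty here is that a sphere may come back to $L$ several times.

\subsection{The branched cover}

By Theorem~\ref{order}, $m$ has order two. The universal cover of $X\setminus L$ therefore extends to a branched cover $\varpi:\wt X\to X$, modelled on $(z,w)\mapsto(z,w^2)$ along $L$. The group $G$ acts properly on $\wt X$ with quotient $X$.

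Each component of $\varpi^{-1}(N)$ is a disc bundle, and one conjugate of $m$ acts on it by the half-turn of the fibres. This defines a locally constant map
$$\iota:\varpi^{-1}(N)\to G,\qquad \iota(gy)=g\,\iota(y)\,g^{-1}.$$
The stabiliser of $y\in\wt X$ is $\{1,\iota(y)\}$ if $y$ lies over $L$, and is trivial otherwise. Call a path of $\wt X$ with ends over $N$ \emph{neutral} if $\iota$ takes the same value at its two ends. This property is $G$-invariant, and paths lying over $N$ are neutral.

Paths of $X$ lift to $\wt X$ from any initial point, though not uniquely if they meet $L$. The local model and the Arzel\`a--Ascoli theorem give:
\begin{itemize}
\item[(a)] if paths $\delta_k$ converge uniformly to $\delta$, then any lifts of them with converging initial points have a subsequence converging to a lift of $\delta$.
\end{itemize}
Let $Z\subset S_x$ be a circle or a compact connected subsurface. By a \emph{lift} of $Z$ we mean a component $\wt Z$ of $\varpi^{-1}(Z)$. We denote its stabiliser by $G(\wt Z)$, so that $\wt Z/G(\wt Z)=Z$. We will use two more facts:
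\begin{itemize}
\item[(b)] if $Z\subset N$, then $\iota$ has a constant value $\iota(\wt Z)$ on $\wt Z$, and this value commutes with $G(\wt Z)$;
\item[(c)] $G(\wt Z)$ is generated by the stabilisers of the points of $\wt Z$ and by the monodromies of lifts of generators of $\pi_1(Z)$.
\end{itemize}
The first follows from the equivariance of $\iota$. The second holds because the quotient of $\wt Z$ by the subgroup generated by the stabilisers of its points is a connected regular unbranched cover of $Z$.

\begin{lem}\label{disc}
Let $\Delta\subset S_x$ be a disc made of one inner piece and some outer discs, let $\wt\Delta$ be a lift, and let $\wt c\subset\wt\Delta$ be a lift of $c=\partial\Delta$. Then
$$G(\wt c)\subset G(\wt\Delta)\subset\{1,\iota(\wt c)\}.$$
If the inner piece is an annulus and the outer disc has $\mu=1$, both inclusions are equalities.
\end{lem}

\begin{proof}
The outer discs lift homeomorphically, so $\wt\Delta$ is a single lift of the inner piece with discs attached. The inclusions follow from (b) and (c).

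In the second case, let $c'$ be the boundary of the outer disc. The geodesics given by (S2) for $c'$ and $c$ have opposite homotopy classes, so they are the two orientations of one geodesic $\gamma$. Up to orientation, $c'$ and $c$ are thus homotopic in $N\setminus L$ to $(\gamma,\dot\gamma)$ and $(\gamma,-\dot\gamma)$. Since $\mu$ is odd, $\gamma$ reverses orientation. The circle bundle over $\gamma$ is then a Klein bottle, in which these two sections differ by a fibre. So $c$ is conjugate in $\pi_1(N\setminus L)$ to $(c')^{\pm1}m^{\pm1}$. As $c'$ bounds a disc in $X\setminus L$, the monodromy of $\wt c$ is $\iota(\wt c)$.
\end{proof}

\subsection{Comparing the meridians along one sphere}

Fix a positive splitting of $S_x$. For an inner piece $V\neq V_0$, let $R_V\subset S_x$ be the closed annulus lying between $V_0$ and $V$. A \emph{crossing} of $R_V$ is a path in $R_V$ from $V_0$ to $V$.

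\begin{lem}\label{key}
Either all lifts of all crossings of $R_V$ are neutral, or none is.
\end{lem}

\begin{proof}
Write $R=R_V$, $c_0=R\cap V_0$ and $c=R\cap V$. Fix lifts $\wt c\subset\wt R$ and put $m_1=\iota(\wt c)$. It is enough to prove that $m_1$ commutes with $G(\wt R)$. Indeed, $G(\wt R)$ permutes transitively the lifts of $c$ in $\wt R$, and also those of $c_0$. So $\iota$ will be equal to $m_1$ on all the former. Its values on the latter form an orbit under conjugation by $G(\wt R)$, which will either be $\{m_1\}$ or avoid $m_1$. Every lift of a crossing has a translate in $\wt R$, and the lemma will follow.

If $R$ contains no inner piece, it avoids $L$. Then $G(\wt R)=G(\wt c)$, and (b) applies.

Otherwise, by Lemma~\ref{three}, $R$ contains exactly one inner piece $V'$, both $V$ and $V'$ are annuli, and all outer pieces have $\mu=1$. The second case of Lemma~\ref{disc} applies to the disc bounded by $c$ on the side of $V$, so $G(\wt c)=\{1,m_1\}$. There are two possibilities.

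\emph{The core of $V'$ is essential in $R$.} Then $R$ is $V'$ with two outer annuli attached as collars. So $\wt R$ contains a single lift $\wt V'$, and $G(\wt R)=G(\wt V')$. Put $m_2=\iota(\wt V')$. By (c), $G(\wt R)$ is contained in the subgroup generated by $m_1$ and $m_2$. By (b), $m_2$ commutes with $m_1\in G(\wt V')$. Hence $m_1$ commutes with $G(\wt R)$.

\emph{The core of $V'$ bounds a disc in $R$.} Then $R=P\cup\Delta'$, where $P$ is an outer pair of pants and $\Delta'$ is $V'$ with an outer disc attached. Let $\wt P$ be the lift of $P$ containing $\wt c$. The group $G(\wt P)$ is generated by the monodromies of suitable lifts of the three boundary circles, and their product is $1$. Lemma~\ref{disc} applies to each of the three discs complementary to $P$, so these three elements have square $1$. Therefore $G(\wt P)$ is abelian, and it contains $m_1$. By the second case of Lemma~\ref{disc}, every lift of $\Delta'$ has connected boundary. So $\wt P$ is the only lift of $P$ in $\wt R$, and $G(\wt R)=G(\wt P)$.
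\end{proof}

We call $V$ \emph{good} if the lifts of the crossings of $R_V$ are neutral. We also call $V_0$ good.

\subsection{Moving in the pencil}

\begin{lem}\label{good}
In every positive splitting of every $S_x$, the inner pieces which meet $N_0$ are good.
\end{lem}

\begin{proof}
Let $q\in N_0\cap X^\circ$. In a positive splitting of $S_q$, the point $q$ is interior to an inner piece $V$. We first show that the goodness of $V$ does not depend on the splitting. Let $V_0'\ni p$ and $V'\ni q$ be the inner pieces of a second positive splitting. The sets $W_0=V_0\cup V_0'$ and $W=V\cup V'$ are compact, path connected, and contained in $S_q\cap N$.

If $W_0$ and $W$ meet, then $p$ and $q$ are joined by a path in $S_q\cap N$. Either $V=V_0$, or this path contains a crossing of $R_V$, whose lifts are neutral. So $V$ is good, and so is $V'$.

If they are disjoint, choose a path $\delta$ from $p$ to $q$ in $S_q$ which runs first in $W_0$, then outside $W_0\cup W$, and finally in $W$. Fix a lift $\wt\delta$. The part of $\delta$ from its last point in $V_0$ to its next point in $V$ is a crossing of $R_V$, and the two remaining parts lie in $N$. Hence $V$ is good if and only if $\wt\delta$ is neutral. The same holds for $V'$.

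We can therefore say that $q$ is good when $V$ is. This property is locally constant. Indeed, let $q_k\to q$, and transport to $S_{q_k}$ a positive splitting of $S_q$. If $V=V_0$, the points $q_k$ are eventually good. If not, transport also a crossing of $R_V$. By (a), a subsequence of lifts of these crossings converges to a lift of the original one. Since $\iota$ is locally constant, they are eventually neutral exactly when the limit is, and Lemma~\ref{key} gives the assertion.

The set $N_0\cap X^\circ$ is connected. It contains good points, namely the points close to $p$ on a fixed sphere of the pencil. So all its points are good. Finally, an inner piece of $S_x$ which meets $N_0$ contains a point $q\in N_0\cap X^\circ$, and $S_q=S_x$ by Lemma~\ref{pencil}.
\end{proof}

\begin{thm}\label{cyclic}
The group $G$ is generated by $m$. It is $\zz/2$ if $[L]=0$ in $H_2(X;\zz/2)$, and trivial otherwise.
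\end{thm}

\begin{proof}
Choose a positive splitting of $S_x$, and let $W$ be the union of the inner pieces which meet $N_0$. We claim that $\iota$ extends from $\varpi^{-1}(W)$ to a locally constant map on $\varpi^{-1}(S_x)$.

Let $Z$ be the closure of a component of $S_x\setminus W$. It avoids $L$, so $\varpi$ is an unbranched cover over it. Let $c$ be its boundary circle on the side of $p$, and $c'$ any other boundary circle. They lie on good inner pieces $V$ and $V'$. A path in $Z$ from $c$ to $c'$ is a crossing of $R_{V'}$ if $V=V_0$. If $V\neq V_0$, it becomes one when preceded by a crossing of $R_V$ and a path in $V$. In both cases all its lifts are neutral. Every path in $Z$ with ends on $\partial Z$ is homotopic in $Z$, with fixed ends, to a product of such paths, of their inverses, and of paths in $\partial Z$. So $\iota$ is constant on the boundary of each lift of $Z$, which proves the claim.

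For $y\in\wt X$ over $x\in X^\circ$, lift from $y$ a path in $S_x$ going from $x$ to $p$, and let $\hat\iota(y)$ be the value of $\iota$ at its end. By the claim, this depends neither on the path nor on the lift. By Lemma~\ref{pencil} and (a), the map $\hat\iota$ is locally constant on $\varpi^{-1}(X^\circ)$. This set is connected, because $X\setminus X^\circ$ has codimension at least two. So $\hat\iota$ is constant. As $\hat\iota(gy)=g\,\hat\iota(y)\,g^{-1}$, its value is central, and this value is a conjugate of $m$. Since $m$ normally generates $G$, it generates it.

Thus $G=H_1(X\setminus L)$, which is the cokernel of the map $H_2(X)\to\zz/2$ given by intersection with $L$.
\end{proof}

\section{Construction of the isotopies}\label{sec:isotopy}

Let $L$ and $L'$ be as in Theorem~\ref{A}, with the same Euler characteristic and the same mod~$2$ class. They are non-orientable and have the same normal Euler number $e=-\chi$. Let $E$ and $E'$ be the complements of open tubular neighbourhoods. Their fundamental groups are given by Theorem~\ref{cyclic}, and the rest of the proof is topological.

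\subsection{Case of a non-zero homology class}

Here $E$ and $E'$ are simply connected. They are spin, because either $X$ is spin or $[L]$ is dual to $w_2(X)$. We use the following case of a theorem of Boyer.

\begin{thm}[{Boyer \cite[0.7 and 0.8]{Boy}}]\label{boyer}
Let $E,E'$ be compact simply connected smooth spin four-manifolds with connected boundaries. Let $f:\partial E\to\partial E'$ be a diffeomorphism preserving the orientations and the induced spin structures, and $\Lambda:H_2(E)\to H_2(E')$ an isometry. Assume that $f_*$, $\Lambda$ and $(\Lambda^*)^{-1}$ define an isomorphism from the exact sequence
$$0\to H_2(\partial E)\to H_2(E)\to H_2(E)^*\to H_1(\partial E)\to0$$
to that of $E'$. Then $f$ extends to a homeomorphism $E\to E'$ inducing $\Lambda$.
\end{thm}

Let $\Gamma\subset H_2(X)$ be the subgroup, of index two, of the classes which meet $L$ evenly. It is the quotient of $H_2(E)$ by the radical of the intersection form, and likewise for $E'$. So the dual lattice $\Gamma^*$ is a direct summand of $H_2(E)^*$ and of $H_2(E')^*$. The torsion subgroups of $H_1(\partial E)$ and $H_1(\partial E')$ are both identified with $\Gamma^*/\Gamma$. This group has order four, and the meridian generates its subgroup $H_2(X)/\Gamma$.

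The way the spin structures are matched in the next lemma, for $\plc$, follows \cite{COP}.

\begin{lem}\label{bundle}
There is an orientation preserving isomorphism between the normal disc bundles of $L$ and $L'$ whose restriction $f:\partial E\to\partial E'$ preserves the spin structures and induces the identity of $\Gamma^*/\Gamma$.
\end{lem}

\begin{proof}
Since the Euler numbers agree, every diffeomorphism $L\to L'$ is covered by a bundle isomorphism preserving the orientations of the total spaces. We may compose it with the \emph{twist} along a simple closed curve $c\subset L$, which rotates the normal planes by a full turn as one crosses $c$. This makes sense also for one-sided $c$, because the total space is oriented. The twist adds to a class of $H_1(\partial E)$ the meridian times the intersection number of its projection with $c$.

Let $X=\qdr$. Both spin structures extend over the disc bundles, so they differ by a class of $H^1(L;\zz/2)$. Twisting along curves dual to this class makes them agree. Then $E\cup_f-E'$ is spin and has an even intersection form, so $f$ preserves the function $x\mapsto x\cdot x\in\mathbb Q/2\zz$ on $\Gamma^*/\Gamma$. It also fixes the meridian. Let $A,B$ be the classes of the factors. The two elements of $\Gamma^*/\Gamma$ outside $H_2(X)/\Gamma$ are $A/2$ and $A/2+B$ if $[L]=A$, and $(A\pm B)/2$ if $[L]=A+B$. Their squares differ modulo $2$, so $f$ fixes them. The case $[L]=B$ is symmetric.

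Let $X=\plc$. The spin structure of $\partial E$ does not extend over the normal discs. Such spin structures correspond bijectively, and naturally under bundle isomorphisms, to the quadratic enhancements $H_1(L;\zz/2)\to\zz/4$ of the intersection form (see \cite[\S\S3 and 6]{KT}). By the Guillou--Marin congruence \cite{GM}, the Brown invariant of our enhancement is determined by $e$ and the signature of $X$. So the enhancements of $L$ and $L'$ are isometric. The isometry is induced by a diffeomorphism \cite{GP}, and any bundle isomorphism covering it preserves the spin structures. It acts on $\Gamma^*/\Gamma=\zz/4$ by $\pm1$. A generator of this group projects to the torsion class of $H_1(L)$, which is dual to $w_1(L)$. A twist along a one-sided curve therefore changes the sign if necessary.
\end{proof}

Define $H_2(E)^*\to H_2(E')^*$ to be the identity on $\Gamma^*$, and any lift of $f_*$ on a free complement of $\Gamma^*$. This is an isomorphism covering $f_*:H_1(\partial E)\to H_1(\partial E')$. Let $\Lambda$ be the inverse of its transpose. It induces the identity of $\Gamma$, so it is an isometry. By Poincar\'e duality it agrees with $f_*$ on $H_2(\partial E)$.

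Theorem~\ref{boyer} and Lemma~\ref{bundle} now give a homeomorphism of $X$ which takes $L$ to $L'$ and acts trivially on $\Gamma$, hence on $H_2(X)$. By the theorem of Perron and Quinn \cite{Per,Qui}, such a homeomorphism of a closed simply connected four-manifold is isotopic to the identity.

\subsection{Case of the zero homology class}

Here $\pi_1(E)=\zz/2$, and $\varpi:\wt X\to X$ is a simply connected double branched cover. Let $T$ be its involution, $h=2-\chi(L)$ and $b=b_2(X)$, so that $e=h-2$.

\begin{lem}\label{ball}
The surface $L$ lies in the interior of a topological four-ball of $X$ with locally flat boundary, and its group in this ball is $\zz/2$.
\end{lem}

\begin{proof}
For $x,y\in H_2(\wt X)$ the transfer gives
\begin{equation}\label{transfer}
x\cdot y+x\cdot Ty=\varpi_*x\cdot\varpi_*y .
\end{equation}
The image $I$ of $\pi_2(E)=H_2(\varpi^{-1}(E))$ in $H_2(\wt X)$ consists of the classes which meet the fixed surface of $T$ evenly. This means that $x\cdot Tx$ is even, that is, $x^2\equiv(\varpi_*x)^2$ modulo $2$. The map $\varpi_*:I\to H_2(X)$ is onto. Indeed, $\pi_2(E)\to H_2(E)$ is onto because $H_2(\zz/2)=0$, and $H_2(E)\to H_2(X)$ is onto because $[L]=0$.

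We have $b_2(\wt X)=2b+h$ and $\sigma(\wt X)=2\sigma(X)-e/2$. So the lattice $\ker\varpi_*$ has rank $b+h$ and signature $\sigma(X)-e/2$, and it is indefinite. Comparing parities gives $h\equiv2$ modulo $4$, so $h\geq6$. This lattice is the orthogonal complement of a sublattice of rank $b$ in a unimodular lattice, so its discriminant group has at most $b$ generators. That of its even sublattice has at most $b+2$. An indefinite even lattice whose rank exceeds this number of generators by at least $3$ contains a hyperbolic plane (Nikulin \cite[Corollary~1.13.5]{Nik}). We thus find $u,u'\in\ker\varpi_*$ with $u^2=u'^2=0$ and $u\cdot u'=1$. They belong to $I$.

Given $A\in H_2(X)$, choose $x\in I$ over $A$ and orthogonal to $u,u'$. Adding $u+ku'$ for a suitable integer $k$, we obtain $x^2=A^2$ and $x\cdot u'=1$. Then $x\cdot Tx=0$ by \eqref{transfer}.

Let $X=\qdr$, with $A,B$ the classes of the factors. Choose $y\in I$ over $B$ and orthogonal to $u,u'$, and add a multiple of $u'$ so that $x\cdot y=1$. By \eqref{transfer}, the class $z=x-Tx$ satisfies $z^2=z\cdot x=0$ and $z\cdot y=1$. Since $y^2$ is even, adding a multiple of $z$ to $y$ gives $y^2=0$. By \eqref{transfer} again, $x$ and $y$ come from a hyperbolic pair for the equivariant intersection form of $\pi_2(E)$. Their self-intersection invariants vanish, since over $\zz[\zz/2]$ these are determined by the form. As $E$ is spin with finite fundamental group, \cite[Theorem~10.3]{FQ} splits off a topological connected summand $S^2\times S^2$ from $E$.

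Let $X=\plc$, with $A$ the class of a line. Then $x$ is represented by an immersed sphere in $E$ with normal Euler number $1$ and vanishing self-intersection invariant, and this sphere is its own algebraic dual. Pair its double points by framed Whitney discs in $E$ with disjointly embedded boundaries. Let $t\in\zz/2$ count the intersections of their interiors with the sphere. By \cite[Theorems~1.2 and~1.6]{KPRT}, the sphere is homotopic in $E$ to a locally flat embedding if $t=0$. Seen in $\plc$, the sphere is characteristic, so $t$ is an invariant of its regular homotopy class there \cite[Theorem~1.9]{KPRT}. It is regularly homotopic to a line, so $t=0$. A neighbourhood of the embedded sphere is a punctured $\plc$.

In both cases $E$ contains a punctured copy of $X$, bounded by a locally flat three-sphere. The other side of this sphere in $X$ is contractible, so it is a ball by Freedman's theorem (see \cite{FQ}). It contains $L$, and van Kampen's theorem gives the assertion on the group.
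\end{proof}

By the annulus theorem (see \cite{FQ}), orientation preserving embeddings of a ball with locally flat boundary in a connected oriented four-manifold are ambient isotopic. We may therefore assume that $L$ and $L'$ lie in the same ball $D^4$, which we also regard as a subset of $S^4$.

Conway, Orson and Powell \cite[Theorem~A]{COP} proved that a locally flat surface in $S^4$ of non-orientable genus $h$, with group $\zz/2$ and $|e|\neq2h$, is topologically isotopic to the connected sum of standard projective planes with the same $h$ and $e$. As $e=h-2$, there is an orientation preserving homeomorphism of $S^4$ taking $L$ to $L'$. By the annulus theorem in $S^4\setminus L'$, it can be chosen to be the identity outside $D^4$. The Alexander trick then gives an isotopy from $L$ to $L'$ supported in $D^4$. This completes the proof of Theorem~\ref{A}.\qed

\end{document}
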